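\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Oin}{\Omega^{\mathrm{in}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\inte}{int}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Uniqueness in quasi-static droplet motion: a comparison principle with two clocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

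\begin{document}
\maketitle

\begin{abstract}
We study the quasi-static model for a liquid drop of prescribed volume, whose contact line moves at a speed determined by the contact angle. The volume constraint produces a Lagrange multiplier and destroys the comparison principle. Glasner and Kim proved uniqueness of viscosity solutions under an upper bound on the speed. No such bound is available for the usual quadratic and cubic laws when the wetted set has corners.

We remove this restriction, in any dimension and for monotone laws satisfying a polynomial growth condition. From every bounded Lipschitz wetted set there is, for a positive time, exactly one viscosity solution. It is Lipschitz stable, and it is the limit of an explicit scheme. Uniqueness and stability persist as long as the wetted region satisfies a cone condition in space-time and the multiplier does not jump. In particular, the global solutions of Feldman and Kim are unique. An example shows that the condition on the multiplier cannot be dropped.
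\end{abstract}

\section{Introduction}

This paper deals with the free boundary problem
\begin{equation}
\tag{$\mathrm{P}$}\label{eq:P}
\left\{
\begin{array}{ll}
-\Delta u(x,t)=\lambda(t), & x\in\Omega_t=\{u(\cdot,t)>0\}\subset\R^d, \vspace{4pt}\\
\partial_t u=F(x,|\nabla u|)\,|\nabla u|, & x\in\partial\Omega_t, \vspace{4pt}\\
\int_{\R^d}u(x,t)\,\mathrm{d}x=V, & t\ge0,
\end{array}
\right.
\end{equation}
where the volume $V>0$ and the initial set $\Omega_0=\Oin$ are given. It models a thin drop on a flat substrate \cite{Greenspan}. The function $u$ is the height of the drop, $\Omega_t$ is the wetted set, and $\partial\Omega_t$ is the contact line. The profile relaxes much faster than the contact line, so it solves an elliptic equation at each time. The pressure $\lambda(t)$ is the Lagrange multiplier of the volume constraint. The second equation says that the contact line has outward normal velocity $F(x,|\nabla u|)$. Standard choices are $F(\sigma)=\sigma^2-1$, for which \eqref{eq:P} is formally a gradient flow, and the Cox--Voinov law $F(\sigma)=\sigma^3-1$.

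For smooth data, \eqref{eq:P} is locally well posed in the class of classical solutions \cite{EscherGuidotti}, and solutions which stay uniformly regular relax exponentially fast to a round drop \cite{Feldman}. However, the contact line is expected to develop corners (see the discussion in \cite{FeldmanKim}), and it can lose its convexity \cite{ChauWeinkove}. Weak solutions were therefore constructed by viscosity methods in \cite{GlasnerKim}, by minimizing movements in \cite{GrunewaldKim}, and by a combination of both in \cite{FeldmanKim}.

Throughout the paper, $d\ge1$ and the velocity law $F:\R^d\times[0,\infty)\to\R$ is such that
\begin{equation}
\tag{A1}\label{A1}
F \text{ is continuous, nondecreasing in $\sigma$, and bounded on }\R^d\times[0,S]\text{ for all }S>0.
\end{equation}
We also assume that, for some $c_0\ge0$ and $p\ge1$, the function $G=F+c_0$ satisfies
\begin{equation}
\tag{A2}\label{A2}
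\forall x,y\in\R^d,\ \forall\sigma\ge0,\ \forall k\ge1,\qquad 0\le G(x,k\sigma)\le k^p\,\e^{p|x-y|}\,G(y,\sigma).
\end{equation}
This covers $F=\sigma^q-\gamma(x)$ for any $q>0$ and any bounded Lipschitz function $\gamma$. It also covers truncations of these laws, and laws with hysteresis such as $(\sigma^q-\gamma_2)_+-(\gamma_1-\sigma^q)_+$. Finally,
\begin{equation}
\tag{A3}\label{A3}
\Oin\text{ is a nonempty bounded open set with Lipschitz boundary.}
\end{equation}

Global viscosity solutions are known under a geometric condition. A set containing $\overline{B_\rho(0)}$ has the $\rho$-reflection property if, for each hyperplane missing $B_\rho(0)$, it contains the mirror image of its part lying beyond that hyperplane.

\begin{thm}[\cite{FeldmanKim}]\label{thm:FK}
Let $F(\sigma)=\sigma^2-1$, and let $\Oin$ have the $\rho$-reflection property with $0<\rho\le\frac1{10}V^{1/(d+1)}$. Then \eqref{eq:P} has a global continuous viscosity solution, whose wetted sets stay bounded and star-shaped with respect to a ball. It converges to the round equilibrium, up to translations.
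\end{thm}

Much less is known about uniqueness. Glasner and Kim \cite{GlasnerKim} proved it provided that the velocity of the front is bounded from above. This is a real restriction, since $|\nabla u|$ is unbounded near a reentrant corner. Even for a prescribed $\lambda$, the strong comparison results of \cite{FeldmanKim} rely on a hypothesis which amounts to \eqref{A2} with $p=1$, and the authors ask whether it is only technical. For related problems with no multiplier and a velocity of variable sign, uniqueness is known for initial sets which are star-shaped, strictly expanding or shrinking, or generic \cite{Kim2008,TuranovaZhang}. As far as we know, uniqueness of viscosity solutions of \eqref{eq:P} with the quadratic or the cubic law has remained open, including for the solutions of Theorem \ref{thm:FK}.

We prove it here, with no bound on the velocity and no star-shapedness. There are three obstacles. First, a larger wetted set has a smaller multiplier, so inclusions are not preserved. Second, if $F$ is superlinear, a small relative error on $\lambda$ can cause an unbounded error on the velocity. Third, a general Lipschitz set cannot be pushed inside itself by a dilation, and other deformations do not commute with the Laplacian.

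We compare a deformed copy of one solution at time $t$ with the other solution at a later time $s$, and we let the second clock run faster than the first. By \eqref{A2}, this absorbs the error on the velocity, however large the velocity is. The price is a growing lag $s-t$, whose rate of growth is roughly $\ln\lambda(t)-\ln\lambda(s)$. But the inclusion being propagated forces $\lambda$ to be almost nonincreasing. The contributions to the lag then form a telescoping sum, and the lag stays proportional to the size of the deformation.

Several ingredients come from earlier work. Freezing the multiplier is the approach of \cite{GlasnerKim,FeldmanKim}. Bounded variation or monotonicity of a multiplier replaces its continuity in the analysis of constrained Hamilton-Jacobi equations and of their discretization \cite{CalvezLam,CHY}. Our estimate of the lag resembles the uniqueness mechanism for differential equations with transversal bounded variation \cite{Bressan}. Rescaling time to compensate a multiplicative factor is classical for the Hele-Shaw problem \cite{Kim2003}. We compare slopes through an interposed set, as in \cite{CardaliaguetLey}, and we adapt the rotation argument of \cite{Caffarelli} to handle the deformation. Existence is obtained by the method of half-relaxed limits \cite{BarlesSouganidis}.

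Section \ref{sec:results} contains the definitions and the statements. Section \ref{sec:basic} collects basic properties of solutions, and the comparison principle is proved in Section \ref{sec:clocks}. Uniqueness and stability are deduced in Section \ref{sec:uniq}, and existence in Section \ref{sec:scheme}. Section \ref{sec:example} gives an example of non-uniqueness.

\section{Notion of solution and main results}\label{sec:results}

For a bounded open set $U$, let $w_U\in H^1_0(U)$ solve $-\Delta w_U=1$, and set $w_U=0$ outside $U$. For a compact set $E$, let $w_E=\inf\{w_U:U\supset E\}$. In both cases the torsional rigidity is $\TT(E)=\int w_E$. Both $w_E$ and $\TT(E)$ increase with $E$. In \eqref{eq:P} one has $u=\lambda w_{\Omega_t}$ and $\lambda=V/\TT(\Omega_t)$, so the unknown is the wetted region.

We do not want to exclude a fat contact line in advance, so we describe this region by two sets. Let $0<T\le\infty$ and $Q=\R^d\times[0,T)$. A subscript $t$ denotes the slice of a set at time $t$. A \emph{pair} consists of sets $\Omega\subset K\subset Q$, where $\Omega$ is relatively open with nonempty slices, and $K$ is relatively closed and bounded on compact time intervals. We write $Z=Q\setminus\Omega$ for the dry region, and
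\[
\lambda^+(t)=\frac V{\TT(\Omega_t)},\quad \lambda^-(t)=\frac V{\TT(K_t)},\quad u^+(\cdot,t)=\lambda^+(t)\,w_{K_t},\quad u^-(\cdot,t)=\lambda^-(t)\,w_{\Omega_t}.
\]
Then $\lambda^-\le\lambda^+$. At a time when they are equal, $u^+$ and $u^-$ agree almost everywhere and have integral $V$.

\begin{defn}\label{def:sol}
A pair $(\Omega,K)$ is a \emph{viscosity solution} of \eqref{eq:P} if the following holds for every $(x_0,t_0)$ with $0<t_0<T$, and every smooth $\phi$ with $\phi(x_0,t_0)=0$ and $\nabla\phi(x_0,t_0)\ne0$.
\begin{itemize}
\item[(S1)] If $(x_0,t_0)\in K$, $u^+\le\phi$ on $K$ near $(x_0,t_0)$, and $-\Delta\phi(x_0,t_0)>\lambda^+(t_0)$, then $\partial_t\phi\le F(x_0,|\nabla\phi|)|\nabla\phi|$ at $(x_0,t_0)$.
\item[(S2)] If $(x_0,t_0)\in Z$, $u^-\ge\phi$ near $(x_0,t_0)$, and $-\Delta\phi(x_0,t_0)<\lambda^-(t_0)$, then $\partial_t\phi\ge F(x_0,|\nabla\phi|)|\nabla\phi|$ at $(x_0,t_0)$.
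\item[(S3)] If $(x_0,t_0)\in K$, it is a limit of points of $K\cap\{t<t_0\}$. The same holds for $Z$.
\end{itemize}
The solution has initial data $\Oin$ if $\Omega_0=\Oin$ and $K_0=\overline{\Oin}$.
\end{defn}

Solutions on an interval $[a,b)$ are defined in the same way.

\begin{rmq}
Condition (S3) forbids wet or dry spots to appear from nothing. The definition is a weak one, which strengthens the uniqueness statements. It includes the continuous viscosity solutions of \cite{FeldmanKim}, see Lemma \ref{lem:FK}.
\end{rmq}

\begin{rmq}\label{rmq:join}
If $(\Omega,K)$ and $(\tilde\Omega,\tilde K)$ are solutions, so is $(\Omega\cap\tilde\Omega,K\cup\tilde K)$, provided that the sets $\Omega_t\cap\tilde\Omega_t$ are nonempty. Indeed, this pair has larger $\lambda^+,u^+$ and smaller $\lambda^-,u^-$ than both solutions. Each of its test functions is thus a test function for one of them.
\end{rmq}

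We say that the \emph{cone condition} holds at $(x_0,t_0)\in K$ if there are $e\in\R^d$ and $c>0$ such that, for all $(x,t)\in K$ close to $(x_0,t_0)$,
\begin{equation}\label{eq:cone}
(x,t)+\ell v\in\Omega\qquad\text{whenever }0<\ell<c,\ v\in\R^{d+1},\ |v-(e,1)|<c.
\end{equation}
A time $t_0$ is \emph{regular} if $\lambda^+(t_0)=\lambda^-(t_0)$ and the cone condition holds at all points of $K_{t_0}\times\{t_0\}$.

\begin{thm}[Local well-posedness]\label{thm:local}
Assume \eqref{A1}-\eqref{A2}-\eqref{A3}. There is $T_0>0$ such that, for every $T\le T_0$, problem \eqref{eq:P} has exactly one viscosity solution on $[0,T)$ with initial data $\Oin$. It satisfies $K=\overline\Omega$, and the cone condition holds at every point of $K$. Moreover, $\e^{-Ct}\lambda^+(t)$ is nonincreasing for some $C$, and $\lambda^-(t)=\lim_{s\downarrow t}\lambda^+(s)$ for all $t$.
\end{thm}

\begin{thm}[Uniqueness and stability]\label{thm:global}
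Assume \eqref{A1}-\eqref{A2}-\eqref{A3}. Let $(\Omega,K)$ be a viscosity solution on $[0,T)$ with initial data $\Oin$, such that every time in $[T_0,T)$ is regular. Then it is the only viscosity solution on $[0,T)$ with this initial data.

Moreover, for each $T'<T$ there are $C,\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$, and let $(\tilde\Omega,\tilde K)$ be any viscosity solution on $[0,T)$ with $\tilde K_0\subset K_0+\overline{B_\delta}$ and $\tilde Z_0\subset Z_0+\overline{B_\delta}$. Then, for $t\le T'$ and with distances measured in $\R^{d+1}$,
\begin{equation}\label{eq:stab}
\begin{aligned}
\dist\big((x,t),\Omega\cap\tilde\Omega\big)&\le C\delta&&\text{if }(x,t)\in K\cup\tilde K,\\
\dist\big((x,t),Q\setminus(K\cup\tilde K)\big)&\le C\delta&&\text{if }(x,t)\in Z\cup\tilde Z.
\end{aligned}
\end{equation}
\end{thm}

\begin{rmq}
The regularity assumption is void if $T\le T_0$, and it never concerns the second solution. Estimate \eqref{eq:stab} is a Lipschitz bound, in the space-time Hausdorff distance, for the wet regions and for the dry regions.
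\end{rmq}

\begin{rmq}
The topology may change at a regular time. For $d\ge2$, suppose that two smooth advancing parts of the contact line meet at an isolated point. Then \eqref{eq:cone} holds there with $e=0$, and the multiplier does not jump because a point has zero capacity. Note that \eqref{eq:P} has a single multiplier, which is the physical model when the drop is connected.
\end{rmq}

\begin{cor}[Lipschitz and star-shaped drops]\label{cor}
Assume \eqref{A1}-\eqref{A2}-\eqref{A3}. Let $(\Omega,K)$ be a viscosity solution on $[0,T)$ with initial data $\Oin$, and with $K_t=\overline{\Omega_t}$ for all $t$.
\begin{enumerate}
\item If each $\Omega_t$ has a Lipschitz boundary, the solution is unique.
\item If the sets $\Omega_t$ are star-shaped with respect to a ball, locally uniformly in $t$, then every time is regular.
\end{enumerate}
In particular, the solution of Theorem \ref{thm:FK} is unique among all viscosity solutions, and it satisfies \eqref{eq:stab} on every bounded time interval.
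\end{cor}

The solution is constructed with an explicit scheme of time step $h>0$. Fix a grid of closed cubes of side $h^2$. For a bounded set $E$, let $[E]$ be the interior of the union of the cubes contained in $E$. Start from $\Omega^0=[\Oin]$. Given $\Omega^n\neq\emptyset$, let $Z^n=\R^d\setminus\Omega^n$ and $\sd^n=\dist(\cdot,\Omega^n)-\dist(\cdot,Z^n)$, and define
\begin{equation}
\tag{$\mathrm{S}_h$}\label{scheme}
\left\{
\begin{array}{l}
\displaystyle\lambda^n=\frac{V}{\TT(\Omega^n)},\qquad u^n=\lambda^nw_{\Omega^n},\qquad
\sigma^n(x)=\frac{\int_{|y|<\sqrt h}u^n(x+y)\,\mathrm dy}{\int_{|y|<\sqrt h}(y_1)_+\,\mathrm dy},\vspace{6pt}\\
\Omega^{n+1}=\big[\{x:\ \sd^n(x)<hF(x,\sigma^n(x))\}\big].
\end{array}
\right.
\end{equation}

\begin{prop}[Convergence of the scheme \eqref{scheme}]\label{prop:scheme}
Let $(\Omega,K)$ be as in Theorem \ref{thm:global}. For each $T'<T$, the scheme is well defined for $nh\le T'$ when $h$ is small. As $h\to0$, the cluster points in $Q$ of $\{(x,nh):x\in\overline{\Omega^n}\}$ form the set $K$, and those of $\{(x,nh):x\in Z^n\}$ form the set $Z$. Moreover, $\lambda^{\lfloor t/h\rfloor}\to\lambda^+(t)$ whenever $\lambda^+(t)=\lambda^-(t)$.
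\end{prop}

\section{Basic properties of viscosity solutions}\label{sec:basic}

We use the following classical facts. If $U$ satisfies an exterior cone condition, $w_U$ is continuous on $\R^d$. In general, $w_U$ is the increasing limit of $w_{U_j}$ along an exhaustion by smooth sets $U_j\Subset U$. For $E$ compact, $w_E$ is the decreasing limit of $w_{U_j}$ along smooth neighborhoods shrinking to $E$. Hence $w_E$ is upper semicontinuous, vanishes outside $E$, and satisfies $-\Delta w_E\le1$ in $\R^d$ in the viscosity sense. For a pair, the inclusions $\overline U\subset\Omega_t$ and $K_t\subset U$ are open conditions in $t$. So $\lambda^+$ and $u^+$ are upper semicontinuous, while $\lambda^-$ and $u^-$ are lower semicontinuous.

If $E$ is open or compact, has diameter at most $D_0$, and misses $B_r(y)$ with $r\ge r_0>0$, then
\begin{equation}\label{eq:radial}
w_E(x)\le C\,(|x-y|-r)_+,\qquad C=C(d,r_0,D_0).
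\end{equation}
To see this, take $r=\dist(y,E)$ and compare $w_E$ with $b(|x-y|-r)$, where $-b''-2(d-1)b'/r_0=1$ and $b(0)=b'(D_0+1)=0$.

We first relate Definition \ref{def:sol} to that of \cite{FeldmanKim}. There, $u$ and $\lambda>0$ are continuous, and $u$ is compared with strict classical sub- and supersolutions on cylinders: a strict ordering on the parabolic boundary must imply the ordering inside.

\begin{lem}\label{lem:FK}
Let $u$ be such a solution, with volume $V$ and with support bounded on compact time intervals. Then $\Omega=\{u>0\}$ and $K=\overline\Omega$ satisfy Definition \ref{def:sol}, and $K_0=\overline{\Omega_0}$.
\end{lem}

\begin{proof}
We have $u=\lambda w_{\Omega_t}$, so $\lambda=\lambda^+$ and $u^-\le u\le u^+$. Let $\varpi=|x-x_0|^4+(t-t_0)^2-\eta$, with $\eta>0$ small. If $\phi$ violates (S1), then $\phi+\varpi$ is a strict supersolution in a small cylinder around $(x_0,t_0)$. It exceeds $u$ at the points of $K$ on the parabolic boundary. Hence $u\le(\phi+\varpi)_+=0$ near $(x_0,t_0)$, which contradicts $(x_0,t_0)\in K$. If $\phi$ violates (S2), comparison with $\phi-\varpi$ gives $u(x_0,t_0)>0$, which contradicts $(x_0,t_0)\in Z$.

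For (S3), let $\mathcal C=\overline{B_{2r}(x_0)}\times[t_0-r,t_0)$. If $\mathcal C\subset\Omega$, then $u(x_0,t)\ge2\lambda(t)r^2/d$ just before $t_0$, so $u(x_0,t_0)>0$. If $\mathcal C$ misses $K$, compare $u$ with $A\,b\big((|x-x_0|-r+c(t-t_1))_+\big)$ on $B_{2r}(x_0)\times(t_1,t_2]$. This is a strict supersolution if $A$, and then $c$, are large and $t_1<t_0<t_2$ are close. By continuity, it exceeds $u$ on the lateral boundary. So $u=0$ near $(x_0,t_0)$. The same barrier with $t_1=0$ gives $K_0=\overline{\Omega_0}$.
\end{proof}

In the rest of this section, $(\Omega,K)$ is a viscosity solution. The next lemma shows that it is enough to know the slope of the drop at the time of contact.

\begin{lem}\label{lem:slope}
Let $0<t_0<T$ and $\sigma>0$. Let $\zeta$ be smooth near $(x_0,t_0)$, with $\zeta(x_0,t_0)=0$ and $\mu=|\nabla\zeta(x_0,t_0)|>0$.
\begin{enumerate}
\item Suppose that $(x_0,t_0)\in K$, that $\zeta\ge0$ on $K$ near this point, and that $u^+(x,t_0)\le\sigma\zeta(x,t_0)+o(|x-x_0|)$ for $x\in K_{t_0}$. Then $\partial_t\zeta(x_0,t_0)\le\mu F(x_0,\mu\sigma)$.
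\item Suppose that $(x_0,t_0)\in Z$, that $\zeta\le0$ on $Z$ near this point, and that $u^-(x,t_0)\ge\sigma\zeta(x,t_0)-o(|x-x_0|)$. Then $\partial_t\zeta(x_0,t_0)\ge\mu F(x_0,\mu\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\mu=1$. Fix $0<\eta<\sigma/(4d+4)$, and for small $\rho>0$ set
\[
\chi=(d+1)\Big(2-\frac\zeta\rho\Big)\zeta+\frac{|x-x_0|^2}\rho,\qquad\phi_\pm=\sigma\zeta\pm\eta\chi.
\]
We work on $\overline{B_\rho(x_0)}\times J$, where $J$ is an open interval around $t_0$, chosen after $\rho$. There $|\zeta|\le2\rho$ and $\rho\Delta\chi=2d-2(d+1)|\nabla\zeta|^2+O(\rho)\le-1$. So $-\Delta\phi_+>\lambda^+$ and $-\Delta\phi_-<0$ if $\rho$ is small.

(i) On $K$ we have $\phi_+\ge\sigma\zeta+\eta|x-x_0|^2/\rho\ge0$. For small $\rho$, this gives $u^+<\phi_+$ on $K_{t}\cap\partial B_\rho(x_0)$ at $t=t_0$, and then for all $t\in J$ by semicontinuity. A positive maximum of $u^+-\phi_+$ over $K_t\cap\overline{B_\rho(x_0)}$ would be a local maximum in $\R^d$, since $u^+=0$ outside $K$ and $\phi_+\ge0$ on $K$. This is impossible because $-\Delta\phi_+>\lambda^+$. So (S1) applies to $\phi_+$, and gives $\partial_t\zeta\le F(x_0,\sigma+2(d+1)\eta)$. We let $\eta\to0$.

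(ii) We have $\phi_-\le\sigma\zeta_+-\eta|x-x_0|^2/\rho$. Hence $\phi_-\le0=u^-$ on $Z$, and as before $\phi_-<u^-$ on $\partial B_\rho(x_0)\times J$. The function $u^--\phi_-$ is lower semicontinuous and strictly superharmonic in $\Omega_t\cap B_\rho(x_0)$, so it is nonnegative. We apply (S2) to $\phi_-$ and let $\eta\to0$.
\end{proof}

Distances between moving sets are estimated with the following lemma. We say that a smooth function $\psi$ \emph{touches} $f$ at $t$ if $f-\psi$ has a strict local minimum at $t$, equal to $0$.

\begin{lem}\label{lem:ode}
Let $f:[a,b]\to\R$ be lower semicontinuous, with $\liminf_{s\uparrow t}f(s)=f(t)$ for $t\in(a,b]$. Let $c\ge0$, $f(a)\ge r$ and $r_0<r-c(b-a)$. Suppose that $\psi'(t)\ge-c$ whenever $\psi$ touches $f$ at some $t\in(a,b)$ with $r_0<f(t)<r$. Then $f(t)\ge r-c(t-a)$ on $[a,b]$.
\end{lem}

\begin{proof}
Suppose that $g=f-r+c(t-a)$ takes a negative value. Choose $\gamma>0$ smaller than both $-\inf g$ and $r-c(b-a)-r_0$. Let $t^*>a$ be the first time at which $g\le-\gamma$. By the assumption on lower limits, $g$ takes negative values in $[a,t^*)$. So, for small $\eta>0$, the function $g+\eta/(t^*-t)$ has a negative minimum at some $\bar t\in(a,t^*)$. There $-\gamma<g<0$, hence $r_0<f<r$. Up to a constant, $\psi=-ct-\eta/(t^*-t)-(t-\bar t)^2$ touches $f$ at $\bar t$. But $\psi'(\bar t)<-c$, a contradiction.
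\end{proof}

A \emph{frame} is a family $(U,U',L',L)$, where $U\Subset U'$ are nonempty bounded open sets, and $L'$, $L$ are compact sets with $L'\subset\inte L$.

\begin{lem}\label{lem:speed}
\begin{enumerate}
\item For each $y\in\R^d$, the function $t\mapsto\dist(y,Z_t)+c_0t$ is nondecreasing.
\item For each frame there is $\theta_1>0$, independent of the solution, such that $U'\subset\Omega_a\subset K_a\subset L'$ implies $U\subset\Omega_t\subset K_t\subset L$ for $a\le t<\min(a+\theta_1,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both functions $f$ below have the semicontinuity properties of Lemma \ref{lem:ode}, because $K$ and $Z$ are closed and satisfy (S3).

(i) Let $\psi$ touch $f(t)=\dist(y,Z_t)$ at $t_0$, with $f(t_0)>0$. Let $x_0\in Z_{t_0}$ be closest to $y$. We have $u^-(x,t_0)\ge\lambda^-(t_0)(f(t_0)^2-|x-y|^2)/(2d)$. So Lemma \ref{lem:slope}(ii) applies to $\zeta=\psi(t)-|x-y|$, and gives $\psi'(t_0)\ge\inf F\ge-c_0$. We conclude by Lemma \ref{lem:ode} with $r_0=0$.

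(ii) By (i), $U\subset\Omega_t$ on an interval of fixed length, where $\lambda^+\le V/\TT(U)$. Let $Y=\R^d\setminus\inte L$, $r=\dist(L',Y)$ and $f(t)=\dist(K_t,Y)$. Let $\psi$ touch $f$ at $t_0$, with $f(t_0)>r/2$, and let $x_0\in K_{t_0}$ and $y\in Y$ realize the distance. Then $K_{t_0}\subset L$. By \eqref{eq:radial}, Lemma \ref{lem:slope}(i) applies to $\zeta=|x-y|-\psi(t)$, with a slope $\sigma$ depending only on the frame and on $V$. Hence $\psi'(t_0)\ge-\sup_x|F(x,\sigma)|$. We conclude by Lemma \ref{lem:ode} with $r_0=r/2$.
\end{proof}

\section{Comparison with two clocks}\label{sec:clocks}

In this section we fix a vector field $X\in\mathcal C_c^\infty(\R^d;\R^d)$ and a compact set $L$. We set
\[
\Psi=\mathrm{id}+\ell X,\qquad R=3+12c_0 .
\]
The constants $C,C_1,C_2$, and the meaning of ``$\ell>0$ small'', depend only on $X$, $L$, $d$, $c_0$ and $p$. For small $\ell$, $\Psi$ is a $2$-Lipschitz diffeomorphism. A change of variables in the formula $\TT(U)=\sup_{v\in H^1_0(U)}(\int v)^2/\int|\nabla v|^2$ gives
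\begin{equation}\label{eq:torsion}
\TT(\Psi(E))\ge\e^{-C_2\ell}\,\TT(E)
\end{equation}
for bounded open sets, hence for compact sets. We need a pointwise version of this estimate.

\begin{lem}\label{lem:deform}
Let $\ell$ be small and $\rho\ge\ell$. Let $E$ be compact and $M\subset L$ be open, with $B_\rho(\Psi(x))\subset M$ for all $x\in E$. Then
\[
w_E(x)\le(1+C\ell)\,w_M(z)\qquad\text{for }x\in E,\ |z-\Psi(x)|<\rho .
\]
\end{lem}

\begin{proof}
Let $m=\sup w_L$ and $g(w)=(1+A\ell)w-\ell w^2$, where $A>2m$ is chosen below. If $A\ell\le1$, then $1+(A-2m)\ell\le g'\le2$ on $[0,m]$. Fix $\rho'\in(\rho/2,\rho)$. Suppose that $w_E(x)-g(w_M(z))$ has a positive maximum over the compact set $\{x\in E,\ |z-\Psi(x)|\le\rho'\}$, at $(\bar x,\bar z)$.

We construct a smooth map $Y$ near $\bar x$ such that
\[
Y(\bar x)=\bar z,\quad|Y-\Psi|\le\rho',\quad DY(\bar x)=\mu O,\quad|\mu-1|+|\Delta Y(\bar x)|\le C\ell,
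\]
with $O$ a rotation and $C$ independent of $A$. If $|\bar z-\Psi(\bar x)|<\rho'$, a translation works. Otherwise $\bar z=\Psi(\bar x)+\rho'\nu$ with $|\nu|=1$. Let $P=D\Psi(\bar x)$ and $\mu=|P^{\mathsf T}\nu|$. Choose a rotation $O$ with $O^{\mathsf T}\nu=P^{\mathsf T}\nu/\mu$ and $|O-I|\le C\ell$. The matrix $S=\mu O-P$ satisfies $|S|\le C\ell$ and $S^{\mathsf T}\nu=0$, so its range is orthogonal to $\nu$. Set
\[
Y(x)=\Psi(x)+S(x-\bar x)+\big(\rho'^2-|S(x-\bar x)|^2\big)^{1/2}\nu .
\]
Then $|Y-\Psi|=\rho'$ and $DY(\bar x)=\mu O$. Also $\Delta Y(\bar x)=\ell\Delta X(\bar x)-\mathrm{tr}(S^{\mathsf T}S)\,\nu/\rho'$, which is $O(\ell)$ because $\rho'\ge\ell/2$.

The function $H=g\circ w_M\circ Y$ is smooth and nonnegative near $\bar x$. Since $w_E=0$ outside $E$, the difference $w_E-H$ has a local maximum at $\bar x$. So $-\Delta H(\bar x)\le1$. On the other hand, with $q=|\nabla w_M(\bar z)|$ and $\mu^2\ge1/2$,
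\begin{align*}
-\Delta H(\bar x)&=\mu^2g'+2\ell\mu^2q^2-g'\,\nabla w_M(\bar z)\cdot\Delta Y(\bar x)\\
&\ge1-2C\ell+\tfrac12(A-2m)\ell+\ell q^2-2C\ell q\ \ge\ 1+\big(\tfrac12(A-2m)-2C-C^2\big)\ell .
\end{align*}
This is a contradiction for large $A$. We conclude by letting $\rho'\uparrow\rho$.
\end{proof}

The next lemma is classical. We include the short proof.

\begin{lem}\label{lem:diff}
Let $M$ be a bounded open set such that $w_M$ is continuous. Suppose that $M$ contains $B=B_\rho(z_0-\rho\nu)$ and misses $B_\rho(z_0+\rho\nu)$, where $|\nu|=1$. Then there is $\sigma>0$ such that
$w_M(z)=\sigma\,((z_0-z)\cdot\nu)_++o(|z-z_0|)$.
\end{lem}

\begin{proof}
The case $d=1$ is clear, so let $d\ge2$. Outside $B$, both $((z_0-z)\cdot\nu)_+$ and, by \eqref{eq:radial}, $w_M(z)$ are $O(|z-z_0|^2)$. Inside $B$, Poisson's formula reads
\[
w_M(z)=\big(2\rho\,(z_0-z)\cdot\nu-|z-z_0|^2\big)\Big(\frac1{2d}+c\int_{\partial B}\frac{w_M(\xi)}{|z-\xi|^d}\,\mathrm dS(\xi)\Big),\qquad c>0.
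\]
The points with $|\xi-z_0|\le2|z-z_0|$ contribute $O(|z-z_0|^2)$ to $w_M(z)$, since the Poisson kernel has mass one. At the other points the integrand is $O(|\xi-z_0|^{2-d})$, which is integrable on $\partial B$. By dominated convergence, that part of the integral has a finite nonnegative limit as $z\to z_0$.
\end{proof}

For a viscosity solution $(\Omega,K)$, the function
\[
D(t,s)=\dist(\Psi(K_t),Z_s)
\]
is lower semicontinuous. If $D(t,s)>0$ then $\Psi(K_t)\subset\Omega_s$, so \eqref{eq:torsion} gives
\begin{equation}\label{eq:mono}
D(t,s)>0\quad\Longrightarrow\quad\ln\lambda^+(s)\le\ln\lambda^-(t)+C_2\ell .
\end{equation}
We now estimate $D$ over one step of length $\ell$, when the second clock runs $k$ times faster than the first. The estimate does not involve the velocity of the contact line.

\begin{lem}\label{lem:step}
There is $C_1$ such that the following holds for small $\ell$. Let $(\Omega,K)$ be a viscosity solution with $K_t\subset L$ for all $t$. Suppose that $\lambda^+\le\overline m$ on $[t_1,t_1+\ell]$ and $\lambda^-\ge\underline m>0$ on $[s_1,s_1+k\ell]$, where
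\[
k\ge(1+C_1\ell)\max(1,\overline m/\underline m)^p .
\]
Suppose also that $D(t_1,s_1)\ge r$, where $r\le R\ell$ and $r-2c_0(k-1)\ell>2\ell$. Then
\[
D(t_1+\tau,s_1+k\tau)\ge r-2c_0(k-1)\tau\qquad\text{for }0\le\tau\le\ell .
\]
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:ode} to $f(\tau)=D(t_1+\tau,s_1+k\tau)$, with $r_0=2\ell$. The condition on lower limits follows from (S3) for $K$, together with the bound $\dist(y,Z_{s'})\le\dist(y,Z_s)+c_0(s-s')$ for $s'<s$, given by Lemma \ref{lem:speed}(i). Let $\psi$ touch $f$ at $\tau_0\in(0,\ell)$, with $2\ell<f(\tau_0)<r$. We must show that $\psi'(\tau_0)\ge-2c_0(k-1)$.

\medskip\noindent\textbf{Step (i). Doubling the time variable.} For $\eta>0$, minimize
\[
D(t_1+\tau,s_1+k\tau')-\psi(\tau)+\frac{(\tau-\tau')^2}{2\eta}
\]
over a small closed square centered at $(\tau_0,\tau_0)$. The minimum is nonpositive. By lower semicontinuity and strictness of the contact, the minimizers $(\bar\tau,\bar\tau')$ tend to $(\tau_0,\tau_0)$ as $\eta\to0$, and the corresponding values of $D$ tend to $f(\tau_0)$. Fix a small $\eta$, and let $t_0=t_1+\bar\tau$ and $s_0=s_1+k\bar\tau'$. We obtain a smooth function $\Theta(t,s)$ such that $\Theta\le D$ near $(t_0,s_0)$, and such that at this point
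\begin{equation}\label{eq:Theta}
\Theta=D=:2\rho\in(2\ell,R\ell),\qquad\partial_t\Theta+k\,\partial_s\Theta=\psi'(\bar\tau).
\end{equation}

\noindent\textbf{Step (ii). An interposed set.} Choose $x_0\in K_{t_0}$ and $y_0\in Z_{s_0}$ with $y_0=\Psi(x_0)+2\rho\nu$ and $|\nu|=1$. Note that $|x_0-y_0|\le C\ell$. Let
\[
M=\{z:\dist(z,Z_{s_0})>\rho\},\qquad z_0=\Psi(x_0)+\rho\nu .
\]
The set $M\subset L$ has an exterior ball at each boundary point, so $w_M$ is continuous. It contains $B_\rho(\Psi(x))$ for all $x\in K_{t_0}$, it misses $B_\rho(y_0)$, and $M+\rho\nu\subset\Omega_{s_0}$. Let $\sigma>0$ be the slope at $z_0$ given by Lemma \ref{lem:diff}.

\medskip\noindent\textbf{Step (iii). The two velocities.} The function $\xi(y,s)=\Theta(t_0,s)-|y-\Psi(x_0)|$ vanishes at $(y_0,s_0)$ and is nonpositive on $Z$ nearby. Moreover
\[
u^-(y,s_0)\ge\underline m\,w_M(y-\rho\nu)\ge\underline m\sigma\,\xi(y,s_0)-o(|y-y_0|).
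\]
So Lemma \ref{lem:slope}(ii) gives
\begin{equation}\label{eq:vsuper}
\partial_s\Theta+c_0\ge G(y_0,\underline m\sigma).
\end{equation}
The function $\zeta(x,t)=|y_0-\Psi(x)|-\Theta(t,s_0)$ vanishes at $(x_0,t_0)$ and is nonnegative on $K$ nearby. Its gradient at this point has norm $\mu$, with $|\mu-1|\le C\ell$. By Lemma \ref{lem:deform} and the continuity of $w_M$, for $x\in K_{t_0}$,
\[
u^+(x,t_0)\le(1+C\ell)\,\overline m\,w_M(\Psi(x)+\rho\nu)=(1+C\ell)\,\overline m\sigma\,\zeta(x,t_0)+o(|x-x_0|).
\]
So Lemma \ref{lem:slope}(i) gives
\begin{equation}\label{eq:vsub}
-\partial_t\Theta+\mu c_0\le\mu\,G\big(x_0,(1+C\ell)\mu\overline m\sigma\big).
\end{equation}
By \eqref{A1}-\eqref{A2}, the right-hand side of \eqref{eq:vsub} is at most $k\,G(y_0,\underline m\sigma)$ if $C_1$ is large enough. We may also assume that $1-\mu\le C_1\ell\le k-1$. Then \eqref{eq:Theta}, \eqref{eq:vsuper} and \eqref{eq:vsub} give
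\[
\psi'(\bar\tau)\ge-c_0(k-\mu)\ge-2c_0(k-1).
\]
It remains to let $\eta\to0$.
\end{proof}

We can now prove the main estimate. For an integer $N\ge0$, let $\omega_N=1/(4p(3N+10))$.

\begin{prop}\label{prop:main}
There is $\theta_2>0$, depending only on $X$, $L$, $d$, $c_0$ and $p$, such that the following holds for small $\ell$. Let $(\Omega,K)$ be a viscosity solution on $[a,b)$, with $b-a\le\theta_2$. Suppose that $U\subset\Omega_t\subset K_t\subset L$ for all $t$, where $U$ is open and $\TT(L)\le\e^{\omega_N}\TT(U)$. If $D(a,a+N\ell)\ge R\ell$, then
\begin{equation}\label{eq:main}
D(t,s)\ge3\ell\qquad\text{whenever }(N+2)\ell\le s-t\le(N+8)\ell,
\end{equation}
for all $t$ with $a\le t<b-(N+9)\ell$.
\end{prop}

\begin{proof}
All the values of $\ln\lambda^\pm$ lie in one interval of length $\omega_N$. Let $t_j=a+j\ell$ and $I_j=[t_j,t_j+3\ell]$, and define
\[
\alpha_j=\sup_{I_j}\ln\lambda^+,\quad\beta_j=\inf_{I_j}\ln\lambda^-,\quad k_j=1+2p\,(\alpha_j-\beta_{j+N})_++3C_1\ell .
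\]
Since $\e^y\le1+2y$ on $[0,1]$, we have $(1+C_1\ell)\e^{p(\alpha_j-\beta_{j+N})_+}\le k_j\le2$ for small $\ell$. The accumulated lag and the second clock are
\[
\kappa_j=\ell\sum_{0\le i<j}(k_i-1),\qquad s_j=t_{j+N}+\kappa_j .
\]
Consider the property
\begin{equation}\label{eq:ind}
\kappa_j\le\ell\qquad\text{and}\qquad D(t_j,s_j)\ge R\ell-2c_0\kappa_j .
\end{equation}
It holds for $j=0$. Suppose that it holds up to an index $j$ with $t_j<b-(N+9)\ell$. We show that \eqref{eq:main} holds for $a\le t\le t_{j+1}$, and that \eqref{eq:ind} holds at the index $j+1$. This proves the proposition.

\medskip\noindent\textbf{Step (i). Propagation of the inclusion.} We have $[s_j,s_j+k_j\ell]\subset I_{j+N}$. So Lemma \ref{lem:step} gives, for $0\le\tau\le\ell$,
\[
D(t_j+\tau,s_j+k_j\tau)\ge R\ell-2c_0\big(\kappa_j+(k_j-1)\tau\big)\ge(R-4c_0)\ell .
\]
For $\tau=\ell$, this is the second inequality of \eqref{eq:ind} at the index $j+1$. With $t=t_j+\tau$, the time $s_j+k_j\tau$ belongs to $[t+N\ell,t+(N+2)\ell]$. By Lemma \ref{lem:speed}(i), $D(t,s)\ge(R-12c_0)\ell=3\ell$ for $s$ as in \eqref{eq:main}. The same applies to the previous indices, so \eqref{eq:main} holds for $a\le t\le t_{j+1}$.

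\medskip\noindent\textbf{Step (ii). Almost monotonicity of the multiplier.} Let $P=N+5$. If $t\in I_{i-P}$ and $s\in I_i$, then $(N+2)\ell\le s-t\le(N+8)\ell$. So \eqref{eq:main} and \eqref{eq:mono} give
\[
\alpha_i\le\beta_{i-P}+C_2\ell\qquad\text{for }P\le i\le j .
\]
Applying \eqref{eq:mono} at $(t_i,s_i)$, we also get $\beta_{i+N}\le\ln\lambda^+(s_i)\le\ln\lambda^-(t_i)+C_2\ell\le\alpha_i+C_2\ell$. Hence, for $P\le i\le j$,
\[
(\alpha_i-\beta_{i+N})_+\le\alpha_i-\beta_{i+N}+C_2\ell\le\beta_{i-P}-\beta_{i+N}+2C_2\ell .
\]

\noindent\textbf{Step (iii). The lag.} The sum of $\beta_{i-P}-\beta_{i+N}$ over $P\le i\le j$ telescopes. At most $P+N$ differences remain, and each is at most $\omega_N$. For $i<P$ we bound $(\alpha_i-\beta_{i+N})_+$ by $\omega_N$. Since $2P+N=3N+10$,
\[
\frac{\kappa_{j+1}}\ell\le2p(3N+10)\,\omega_N+(4pC_2+3C_1)(j+1)\ell\le\frac12+(4pC_2+3C_1)\,\theta_2 .
\]
The choice $\theta_2=1/(8pC_2+6C_1)$ gives $\kappa_{j+1}\le\ell$.
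\end{proof}

\section{Uniqueness and stability}\label{sec:uniq}

The geometric assumptions provide the vector fields needed in Proposition \ref{prop:main}.

\begin{lem}\label{lem:field}
\begin{enumerate}
\item Under \eqref{A3}, there is $X\in\mathcal C_c^\infty$ such that $\dist(\Psi(\overline{\Oin}),\R^d\setminus\Oin)\ge(R+3)\ell$ for small $\ell$. In particular, $\TT(\overline{\Oin})=\TT(\Oin)$.
\item If $t_0>0$ is a regular time, there are $X\in\mathcal C_c^\infty$ and an integer $N\ge1$ such that $\dist\big((\Psi(x),t+N\ell),Z\big)\ge(R+1)\ell$ for small $\ell$ and all $(x,t)\in K$ with $t$ in a fixed neighborhood of $t_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(ii) Cover $K_{t_0}\times\{t_0\}$ by finitely many open cylinders in which \eqref{eq:cone} holds, with vectors $e_i$ and a common $c$. Let $\chi_i\ge0$ be smooth and compactly supported in their bases, with $\sum\chi_i=1$ near $K_{t_0}$. Set $X_0=\sum\chi_ie_i$. For $(x,t)\in K$ with $t$ near $t_0$, and $v\in\R^{d+1}$ with $|v|<c$,
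\[
(x,t)+\ell\big((X_0(x),1)+v\big)=(x,t)+\sum_i\ell\chi_i(x)\big((e_i,1)+v\big).
\]
We add the nonzero terms of the sum one at a time. For small $\ell$, each step starts from a point of $K$ in the corresponding cylinder, so it ends in $\Omega$. Thus $(x+\ell X_0(x),t+\ell)$ is at distance at least $c\ell$ from $Z$. Replace $\ell$ by $N\ell$, where $Nc\ge R+1$, and take $X=NX_0$.

(i) The same argument in $\R^d$, based on the cone property of Lipschitz sets, gives $X$. The equality of the torsional rigidities follows from \eqref{eq:torsion}.
\end{proof}

We now define $T_0$. Take $X$ from Lemma \ref{lem:field}(i), and a frame such that
\[
\overline{U'}\subset\Oin,\qquad\overline{\Oin}\subset\inte L',\qquad\TT(L)\le\e^{\omega_0}\TT(U).
\]
Let $T_0=\min(\theta_1,\theta_2,\theta_3)$. Here $\theta_3$ comes from Lemma \ref{lem:dspeed} below, whose proof does not use this section.

\begin{proof}[Proof of Theorem \ref{thm:global}]
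Let $\hat\Omega=\Omega\cap\tilde\Omega$, $\hat K=K\cup\tilde K$, $\hat Z=Z\cup\tilde Z$, and $\hat D(t,s)=\dist(\Psi(\hat K_t),\hat Z_s)$. Let $t_0$ be the supremum of the times $T'<T$ for which \eqref{eq:stab} holds with some $C$ and $\delta_0$. Below, the smallness of $\delta$ never depends on $(\tilde\Omega,\tilde K)$.

\medskip\noindent\textbf{Step (i). We have $t_0\ge b:=\min(T,T_0)$.} We use the field and the frame which define $T_0$. For small $\delta$, Lemma \ref{lem:speed}(ii) applies to both solutions, so $U\subset\hat\Omega_t\subset\hat K_t\subset L$ on $[0,b)$. By Remark \ref{rmq:join}, $(\hat\Omega,\hat K)$ is a solution on this interval. Take $\ell=\delta$. Since $\Psi$ is $2$-Lipschitz, $\hat D(0,0)\ge(R+3)\ell-3\delta=R\ell$. Proposition \ref{prop:main} with $N=0$ gives $\hat D(t,t+2\ell)>0$ for $t<b-9\ell$. By Lemma \ref{lem:speed}(i), $\hat D(0,s)>0$ for $s\le2\ell$. Hence, for $t<b-9\ell$,
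\[
(x,t)\in\hat K\ \Rightarrow\ (\Psi(x),t+2\ell)\in\hat\Omega,\qquad(x,t)\in\hat Z\ \Rightarrow\ \big(\Psi^{-1}(x),(t-2\ell)_+\big)\notin\hat K .
\]
This proves \eqref{eq:stab} for every $T'<b$.

\medskip\noindent\textbf{Step (ii). We have $t_0=T$.} Otherwise $T_0\le t_0<T$, so $t_0$ is regular. Take $X$ and $N$ from Lemma \ref{lem:field}(ii). Since $\TT(\Omega_{t_0})=\TT(K_{t_0})$, there is a frame with $\TT(L)\le\e^{\omega_N}\TT(U)$ such that $\overline{U'}\subset\Omega_t$ and $K_t\subset\inte L'$ for $t$ near $t_0$. Let $\theta=\min(\theta_1,\theta_2)$ for these data. Fix $a<a'<t_0$ close to $t_0$, so that $b:=\min(a+\theta,T)>t_0$. Let $C$ be the constant in \eqref{eq:stab} for $T'=a'$.

For small $\delta$, \eqref{eq:stab} gives $U'\subset\hat\Omega_a$ and $\hat K_a\subset L'$. As in Step (i), $(\hat\Omega,\hat K)$ is a solution on $[a,b)$, with $U\subset\hat\Omega_t\subset\hat K_t\subset L$. Take $\ell=3C\delta$, and let $x\in\hat K_a$ and $y\in\hat Z_{a+N\ell}$. By \eqref{eq:stab}, the point $(x,a)$ is within $C\delta$ of $K$, and $(y,a+N\ell)$ is within $C\delta$ of $Z$. So Lemma \ref{lem:field}(ii) gives $|\Psi(x)-y|\ge(R+1)\ell-3C\delta=R\ell$.

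Proposition \ref{prop:main} now gives $\hat D(t,t+(N+2)\ell)>0$ for $a\le t<b-(N+9)\ell$. As in Step (i), this extends \eqref{eq:stab} from $a'$ to every $T'<b$, with a larger constant. This contradicts the definition of $t_0$.

\medskip\noindent\textbf{Step (iii). Uniqueness.} If the initial data coincide, let $\delta\to0$ in \eqref{eq:stab}. Since $K,\tilde K,Z,\tilde Z$ are closed, we get $K\cup\tilde K\subset K\cap\tilde K$ and $Z\cup\tilde Z\subset Z\cap\tilde Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Theorem \ref{thm:global}, another solution with the same initial data agrees with $(\Omega,K)$ on a maximal interval $[0,t_0)$, with $t_0>0$. Suppose that $t_0<T$. By (S3) and closedness, the slices at time $t_0$ are determined by the earlier ones. So both solutions restart at $t_0$ with the Lipschitz initial data $\Omega_{t_0}$. They then agree for a further positive time, a contradiction.

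(ii) Let the ball be $B_r(0)$, for $t$ near $t_0$. For $x\in K_t$ and $0<\ell<1$, we have $B_{\ell r}((1-\ell)x)\subset\Omega_t$. By scaling, $\TT(\Omega_t)\ge(1-\ell)^{d+2}\TT(K_t)$, so $\lambda^+=\lambda^-$. Fix $A>2c_0/r$. By Lemma \ref{lem:speed}(i), $\Omega_s$ contains the ball of center $x-A\ell x$ and radius $(Ar-2c_0)\ell$, for small $\ell$ and $t\le s\le t+2\ell$. This gives \eqref{eq:cone} with $e=-Ax_0$.

The solution of Theorem \ref{thm:FK} satisfies Definition \ref{def:sol} by Lemma \ref{lem:FK}. It remains to check that $K_t=\overline{\Omega_t}$. Let $(x_j,t_j)\in\Omega$ tend to $(x,t)$. Since $B_{\ell r}((1-\ell)x_j)\subset\Omega_{t_j}$, the values $u((1-\ell)x_j,t_j)$ stay away from $0$. By continuity, $(1-\ell)x\in\Omega_t$ for all $\ell\in(0,1)$. Hence $x\in\overline{\Omega_t}$.
\end{proof}

\section{Convergence of the scheme \eqref{scheme} and existence}\label{sec:scheme}

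The closure of $[E]$ is contained in $E$, and each point outside $[E]$ is within $\sqrt d\,h^2$ of a point outside $E$. The set $[E]$ satisfies an exterior cone condition, so $u^n$ is continuous. We assume that $\sqrt d\,h\le1$.

\begin{lem}\label{lem:dspeed}
\begin{enumerate}
\item For all $y$, $\dist(y,Z^{n+1})\ge\dist(y,Z^n)-(c_0+1)h$.
\item Let $U\ne\emptyset$ be open and $L$ be compact. If $U\subset\Omega^n\subset L$ and $\dist(y,\Omega^n)\ge r\ge r_0>0$, then $\dist(y,\Omega^{n+1})\ge r-Ch$, with $C$ independent of $h$, $n$, $r$ and $y$.
\item For each frame there is $\theta_3>0$ such that $U'\subset\Omega^n\subset L'$ implies $U\subset\Omega^{n+j}\subset L$ for $0\le jh\le\theta_3$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each point of $Z^{n+1}$ is within $h$ of a point where $\sd^n\ge-c_0h$. The latter is within $c_0h$ of $Z^n$.

(ii) By \eqref{eq:radial}, $u^n(x)\le C(|x-y|-r)_+$. So $\sigma^n$, and then $F(x,\sigma^n(x))$, are bounded by a constant on $B_r(y)$. On this ball $\sd^n(x)\ge r-|x-y|$, and the claim follows.

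(iii) Iterate (i) for $y\in U$, and (ii) for $y\notin\inte L$.
\end{proof}

We say that the scheme is \emph{confined} on $[0,b)$ if each time in $[0,b)$ has a neighborhood $J$ with the following property. There are a nonempty open set $U$ and a compact set $L$ such that $U\subset\Omega^n\subset L$ for $nh\in J$ and small $h$.

\begin{lem}\label{lem:limit}
Suppose that the scheme is confined on $[0,b)$. Let $K$ and $Z$ be the sets of cluster points in $Q=\R^d\times[0,b)$ described in Proposition \ref{prop:scheme}, and let $\Omega=Q\setminus Z$. Then $(\Omega,K)$ is a viscosity solution with initial data $\Oin$. Moreover, if $h\to0$ and $(x_h,nh)\to(x,t)\in Q$, then
\begin{equation}\label{eq:relaxed}
\begin{gathered}
\lambda^-(t)\le\liminf\lambda^n\le\limsup\lambda^n\le\lambda^+(t),\\
u^-(x,t)\le\liminf u^n(x_h)\le\limsup u^n(x_h)\le u^+(x,t).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
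By confinement, $(\Omega,K)$ is a pair. If $U_1\Subset\Omega_t$ and $U_2\supset K_t$ are smooth open sets, then $U_1\subset\Omega^n\subset U_2$ for small $h$ and $nh$ near $t$. This gives \eqref{eq:relaxed}.

By Lemma \ref{lem:dspeed}(i)-(ii), if a ball $B_r(x_0)$ is wet (or dry) at some step, then $B_{r/2}(x_0)$ stays so during a time independent of $h$. Starting from $n=0$, this gives the initial condition. Starting from a time just before $t_0$, it gives (S3).

\medskip\noindent\textbf{Step (i). Condition (S1).} Let $\phi$ be as in (S1). Adding $|x-x_0|^4+(t-t_0)^2$, we may assume that the contact is strict. Take a sequence $h\to0$ along which $(x_0,t_0)$ is a limit of points $(x,mh)$ with $x\in\overline{\Omega^m}$. Maximize $u^m(x)-\phi(x,mh)$ over all such points in a small closed cylinder around $(x_0,t_0)$. The maximum $c_h$ satisfies $\liminf c_h\ge0$. By \eqref{eq:relaxed}, it is reached at points $(x_h,(n+1)h)\to(x_0,t_0)$.

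If $x_h\in\Omega^{n+1}$, then $-\Delta\phi\le\lambda^{n+1}$ at the maximum point, which is false for small $h$. So $u^{n+1}(x_h)=0$. The function $\phi_h=\phi(\cdot,nh)+c_h$ therefore satisfies $\phi_h(x_h)=-h\,\partial_t\phi+o(h)$. Here and below, the derivatives of $\phi$ are taken at $(x_0,t_0)$. In a fixed ball around $x_0$ we have $u^n\le(\phi_h)_+$ and $\Omega^n\subset\{\phi_h>0\}$. Taylor's formula then gives
\[
\sigma^n(x_h)\le|\nabla\phi|+o(1),\qquad\sd^n(x_h)\ge h\,\frac{\partial_t\phi}{|\nabla\phi|}+o(h).
\]
Since $x_h\in\overline{\Omega^{n+1}}$, we have $\sd^n(x_h)<hF(x_h,\sigma^n(x_h))$. Dividing by $h$ and using \eqref{A1}, we obtain (S1).

\medskip\noindent\textbf{Step (ii). Condition (S2).} Let $\phi$ be as in (S2), with strict contact. Take a sequence along which $(x_0,t_0)$ is a limit of dry points, and minimize $u^m(x)-\phi(x,mh)$ over a small closed cylinder. The minimum $c_h$ satisfies $\limsup c_h\le0$, so it is reached at points $(x_h,(n+1)h)\to(x_0,t_0)$. We have $x_h\in Z^{n+1}$ for small $h$, since otherwise $-\Delta\phi\ge\lambda^{n+1}$ there. With $\phi_h$ as above, we again have $\phi_h(x_h)=-h\,\partial_t\phi+o(h)$, and now $u^n\ge(\phi_h)_+$ near $x_0$. There is $x'_h$ within $\sqrt d\,h^2$ of $x_h$ such that $\sd^n(x_h')\ge hF(x'_h,\sigma^n(x'_h))$. At this point,
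\[
\sigma^n(x'_h)\ge|\nabla\phi|-o(1),\qquad\sd^n(x'_h)\le h\,\frac{\partial_t\phi}{|\nabla\phi|}+o(h),
\]
and (S2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:dspeed}(iii), the scheme is confined on $[0,T_0)$. Lemma \ref{lem:limit} provides a solution, and Theorem \ref{thm:global} shows that it is unique. Apply Proposition \ref{prop:main} to it, with $N=0$. For all small $\ell$,
\[
B_{3\ell}(x+\ell X(x))\subset\Omega_s\qquad\text{if }(x,t)\in K,\ t<T-9\ell,\ 2\ell\le s-t\le8\ell .
\]
This gives $K=\overline\Omega$, and \eqref{eq:cone} with $e=X(x_0)/5$. By \eqref{eq:mono},
\[
\lambda^+(t+2\ell)\le\e^{C_2\ell}\lambda^-(t)\le\e^{C_2\ell}\lambda^+(t).
\]
So $\e^{-C_2t/2}\lambda^+$ is nonincreasing, and $\lim_{s\downarrow t}\lambda^+(s)\le\lambda^-(t)$. The reverse inequality holds because $\lambda^-\le\lambda^+$ and $\lambda^-$ is lower semicontinuous.
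\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scheme}]
Let $[0,b)$ be the largest subinterval of $[0,T)$ on which the scheme is confined. Then $b\ge\min(T,T_0)$. By Lemma \ref{lem:limit} and Theorem \ref{thm:global}, the cluster sets are $K$ and $Z$ on $[0,b)$. Suppose that $b<T$. Choose a frame with $\overline{U'}\subset\Omega_t$ and $K_t\subset\inte L'$ for $t$ near $b$, and a time $a\in(b-\theta_3,b)$ close to $b$. Then $U'\subset\Omega^{\lfloor a/h\rfloor}\subset L'$ for small $h$. By Lemma \ref{lem:dspeed}(iii), the scheme is confined beyond $b$, a contradiction. So $b=T$. The convergence of the multipliers follows from \eqref{eq:relaxed}.
\end{proof}

\section{An example of non-uniqueness}\label{sec:example}

It is known that merging can make solutions discontinuous \cite{FeldmanKim}. We show that a jump of the multiplier can also destroy uniqueness, although the cone condition holds.

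Let $d=1$, $V=1$ and $F(\sigma)=\sigma^2-1$. For a union of disjoint intervals of lengths $l_i$, the centers do not move, and \eqref{eq:P} reduces to
\[
\lambda=\frac{12}{\sum_il_i^3},\qquad l_i'=2\Big(\frac{\lambda^2l_i^2}4-1\Big).
\]
Start from four intervals of length $1/2$, centered at $0$, $1$, $10$ and $11$. Their common length $l$ increases, since the slope $3/(2l^2)$ is at least $3/2$ for $l\le1$. At some time $t_*$ we have $l=1$, and the intervals touch in pairs. There are at least two continuations for a short time.
\begin{itemize}
\item Both pairs merge, and the system restarts from the lengths $(2,2)$.
\item Only the first pair merges, and the system restarts from the lengths $(2,1,1)$. Then $\lambda=6/5$, and the two short intervals have slope $3/5<1$. They shrink and separate.
\end{itemize}

In both cases, let $\Omega_{t_*}$ consist of the four open intervals, and let $K=\overline\Omega$. Condition (S3) is clear, and the solutions are classical for $t\ne t_*$. At time $t_*$ we have $\lambda^+=3$ and $\lambda^-=3/4$. A test function in (S1) has slope $|\partial_x\phi|\ge3$. Restricting it to the trajectory of the endpoint for $t\le t_*$ gives $\partial_t\phi\le F(3/2)|\partial_x\phi|$. In the same way, a test function in (S2) has $|\partial_x\phi|\le3/8$ and $\partial_t\phi\ge F(3/2)|\partial_x\phi|$. Since $F$ is increasing, both continuations are viscosity solutions.

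The first one satisfies the cone condition everywhere. One takes $e=0$ at the two collision points, and $e$ large and directed inwards at the other boundary points. So the requirement $\lambda^+=\lambda^-$ cannot be removed from Theorem \ref{thm:global}.

\section*{Conclusion}

The quasi-static droplet model \eqref{eq:P} is locally well posed for every Lipschitz wetted set, with no bound on the speed of the contact line. Its solution is unique, stable, and approximated by the scheme \eqref{scheme}, as long as the wetted region satisfies a space-time cone condition and the multiplier does not jump. For the drops of Theorem \ref{thm:FK}, this is the case for all time.

Three questions are not answered here. The multiplier in Theorem \ref{thm:local} has at most countably many jumps, but we have not shown that it has none for general Lipschitz data. Assumption \eqref{A2} excludes laws of exponential growth. Finally, the splitting of a drop, after which each component should carry its own multiplier, is not covered.

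\end{document}
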